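# The value of prior knowledge at the Heisenberg limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal Bayesian error of decoherence-free phase estimation with $N$ uses of the phase gate is asymptotically $\pi/N$, independently of the prior. We determine the next order, at which the prior first matters. For a regular prior $p$, the error optimized over all adaptive strategies is $\pi/(N+2+\ell(p)+o(1))$, where $\ell(p)$ is an explicit fractional Fisher information. For a rectangular prior of width $\delta$ and a generator of spectral width $\Lambda\le\pi/\delta$, the relative correction to the mean square error is $-(6/\pi+o(1))(\ln y)^2/y$, where $y=N\Lambda\delta$. The corresponding lower bound on the error holds for all $\Lambda$ and $\delta$, whereas the best previous bound allowed a correction of size $\sqrt{8\ln y/y}$. We also prove that parallel strategies cannot attain $\ell(p)$ for any smooth, positive, non-flat prior.

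## 1. Introduction

Suppose that a parameter $\varphi$ is sensed through $N$ uses of $e^{i\varphi H}$, and that the extreme eigenvalues of $H$ differ by $\Lambda$. The quantum Fisher information suggests the precision limit $1/(N\Lambda)$ [1]. For a completely unknown phase, with $\Lambda=1$, the attainable error is instead asymptotically $\pi/N$. It is reached by the sine state [2, 3], and adaptive control does not improve on it [4]. Hayashi found the same constant for the local minimax error [5]. Jarzyna and Demkowicz-Dobrzański [6] obtained it for arbitrarily narrow Gaussian priors in the parallel scheme, and conjectured the limit $\pi/(N\Lambda)$ for general priors and generators.

Górecki, Demkowicz-Dobrzański, Wiseman and Berry [7] proved this conjecture for all adaptive strategies. If the Fourier transform of the prior is supported in an interval of length $\Omega$, they showed that $\Delta\varphi\ge\pi/(N\Lambda+\Omega/2)$. For a rectangular prior of width $\delta$ they obtained

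$$
\Delta^2\varphi\ \ge\ \frac{\pi^2}{(N\Lambda)^2}\left[1-\sqrt{\frac{8\ln y}{y}}\right],\qquad y=N\Lambda\delta . \tag{1}
$$

They noted that (1) is not tight and asked for the achievable bound at finite $N$. To our knowledge these remain the best estimates of what prior knowledge can contribute at large $N$. They come without matching protocols, so even the order of magnitude of the contribution was left open.

In this paper we determine that contribution asymptotically, with its constant. A regular prior is worth a definite number $\ell(p)$ of additional uses of the gate. For a rectangular prior, the square root in (1) is replaced by $(6/\pi+o(1))(\ln y)^2/y$. In both cases we prove a lower bound for all adaptive strategies and construct strategies that attain it.

We also show that adaptivity is necessary at this order. Linden and de Wolf [8] gave examples of an adaptive advantage under special promises on the phase. The advantage found here is smaller, but it occurs for every fixed smooth positive prior other than the flat one.

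Several of our tools are known. The description of strategies by polynomials comes from [4] and from quantum signal processing [9]. Lemma 1 is a consequence of Szegő quadrature [10] and is a form of the Poncelet property of compressed shifts [11]. Its use with a fixed smooth weight is close to Widom's refined asymptotics for extreme Toeplitz eigenvalues [12]. Bounding the cost outcome by outcome is the approach of [7]. The main new steps are to combine the best responses for all outcomes into one physical strategy, and to treat the edges of a rectangular prior.

Section 2 sets up the problem, and section 3 gives two bounds valid at finite $N$. Regular priors are treated in section 4, rectangular priors in section 5, and parallel strategies in section 6. Section 7 concludes. The longer estimates are in the appendices.

## 2. Bayesian approach

Except in section 5, the gate is $U_\varphi=\mathrm{diag}(1,e^{i\varphi})$. We denote the estimate by $x$ and write

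$$
t=\varphi-x,\qquad z=e^{i\varphi},\qquad \zeta=e^{ix},\qquad c=c(t)=4\sin^2(t/2).
$$

The function $c$ is the usual periodic cost. The quadratic cost is treated in Appendix C.

The symbols $\langle\cdot\rangle$, $\langle\cdot\rangle_x$ and $\langle\!\langle\cdot\rangle\!\rangle$ denote uniform averages over $\varphi$, over $x$, and over both. Norms and convolutions on the circle use the same normalized measure. A prior is a density $p=p(\varphi)$ with $\langle p\rangle=1$. Constants $C$ do not depend on $N$.

An adaptive strategy uses the gate $N$ times, with arbitrary ancillas and intermediate operations. After purification, its output is a vector polynomial in $z$ of degree at most $N$. We may round the estimates to a fine grid, restrict the measurement to the span of the coefficient vectors, and split it into rank-one elements. With an arbitrarily small change of cost, the strategy is then a finite list of estimates $x_j$ and polynomials $f_j$ of degree at most $N$, with $\sum_j|f_j|^2=1$ on the circle.

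Conversely, every such list can be realized [9]. If $F=\sum_kF_kz^k$ is a unit vector for all $|z|=1$, then $F_0\perp F_N$. With $P$ the projector onto $F_N$, the vector $(1-P+z^{-1}P)F$ is a unit polynomial vector of lower degree. Hence $F$ is prepared by at most $N$ operations of the form $1-P+zP$, each of which needs one use of the gate.

By the Fejér–Riesz theorem, the optimal cost is therefore

$$
R_N(p)=\inf\sum_j\big\langle p\,q_j\,c(\varphi-x_j)\big\rangle , \tag{2}
$$

where the $q_j$ are non-negative trigonometric polynomials of degree at most $N$ that sum to one.

Put

$$
M=N+2,\qquad a=\frac{\pi}{M},\qquad \lambda=c(a),\qquad \kappa=\frac{2\sin^2a}{M}\sim\frac{2\pi^2}{N^3}.
$$

The sine-state strategy has error density $K=|S|^2$, where

$$
S(t)=\sqrt{\frac2M}\sum_{k=1}^{M-1}\sin(ka)\,e^{ikt},\qquad (c-\lambda)S=-\sqrt\kappa\,(1+e^{iMt}),\qquad e^{iMt}\bar S=S. \tag{3}
$$

Both identities follow by comparing coefficients. Define $E=(c-\lambda)K/\kappa$. From (3) and $|S|\le\sqrt M$ we get

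$$
\langle E\rangle=0,\qquad |E(t)|\le C\min(N^2,t^{-2})\quad\text{for }|t|\le\pi. \tag{4}
$$

In particular, the sine state has cost $\lambda$ for every prior.

We measure the value of the prior by the number $\ell_N(p)$ or by the gain $G_N(p)$, defined by

$$
\sqrt{R_N(p)}=\frac{\pi}{N+2+\ell_N(p)},\qquad G_N(p)=\frac{\lambda-R_N(p)}{\kappa}. \tag{5}
$$

For bounded $s$, both $\pi^2/(M+s)^2$ and $c(\pi/(M+s))$ equal $\lambda-\kappa s+O(N^{-4})$. Thus $\ell_N$ and $G_N$ have the same limit points.

Finally, let $|D|$ be the operator that multiplies the $k$th Fourier coefficient by $|k|$:

$$
(|D|g)(x)=2\,\mathrm{p.v.}\left\langle\frac{g(x)-g(\varphi)}{c}\right\rangle . \tag{6}
$$

If $F$ is analytic in the disc and $C^1$ up to the boundary, then $\partial_\varphi\,\mathrm{Im}\,F=|D|\,\mathrm{Re}\,F$ on the circle.

## 3. Two bounds at finite $N$

The first bound limits the cost of a single outcome.

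**Lemma 1.** *Let $W>0$ and $q\ge0$ be trigonometric polynomials of degree at most $N$. If $0<\alpha<\pi$ and*

$$
\int_{x-\alpha}^{x+\alpha}\big(M-|D|\ln W\big)\,d\varphi\le2\pi, \tag{7}
$$

*then $\langle q\,(c-c(\alpha))/W\rangle\ge0$.*

*Proof.* Write $W=|Y|^2$, where the polynomial $Y$ has no zeros in the closed disc. The function $b=z^M\bar Y/Y$ extends to a Blaschke product of degree $M$. On the circle $b=e^{i\Theta}$, with $\Theta'=M-|D|\ln W>0$. Increasing $\alpha$ strengthens the conclusion, so we may assume equality in (7). Then $x-\alpha$ and $x+\alpha$ are consecutive solutions of $b=b_0$, for some $|b_0|=1$.

Let $Q$ be a real trigonometric polynomial of degree at most $M-1$. For $n\ge1$, the function $Qb^n/W=z^MQ\,b^{n-1}/Y^2$ is analytic and vanishes at the origin, so its mean is zero. The image under $b$ of the measure with density $Q/W$ therefore has constant density. Evaluating that density at $b_0$ gives

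$$
\langle Q/W\rangle=\sum_{b(\varphi)=b_0}\frac{Q(\varphi)}{W(\varphi)\,\Theta'(\varphi)} .
$$

For $Q=q\,(c-c(\alpha))$ every term is non-negative. ∎

The second bound constructs strategies. We modify the sine amplitude at its lowest and highest frequencies, in a way that depends on the outcome, and then restore normalization. For a function $u(\varphi,x)$ define

$$
\Phi_p(u)=-2\big\langle\!\big\langle p\,(2\,\mathrm{Re}\,u+c|u|^2)\big\rangle\!\big\rangle,\qquad \sigma^2=\kappa\,\sup_\varphi\langle|u|^2\rangle_x .
$$

**Lemma 2.** *Let $u$ be a trigonometric polynomial with $\varphi$-frequencies in $[1,m]$ and $x$-frequencies in $[-m,m]$, where $m\le M/5$. If $\sigma\le1$, then*

$$
G_N(p)\ \ge\ \frac{\Phi_p(u)-12\sigma\,\|E*p\|_1}{1+12\sigma}. \tag{8}
$$

*Proof.* Set

$$
f_x=S(t)-\sqrt\kappa\,\big(u+e^{iMt}\bar u\big).
$$

Its $\varphi$-frequencies lie in $[1,M-1]$, so $|f_x|^2$ has degree at most $N$. The products $e^{-iMt}u$ and $e^{-iMt}u^2$, also after multiplication by $c$, have zero average over $x$. Using (3) we find

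$$
\langle(c-\lambda)|f_x|^2\rangle_x=\kappa\,\big\langle4\,\mathrm{Re}\,u+2(c-\lambda)|u|^2\big\rangle_x , \tag{9}
$$

and $\langle|f_x|^2\rangle_x=1+r(\varphi)$, where

$$
r=-4\sqrt\kappa\,\mathrm{Re}\langle\bar Su\rangle_x+2\kappa\langle|u|^2\rangle_x .
$$

The trigonometric polynomial $r$ has degree at most $m$, and $\|r\|_\infty\le4\sigma+2\sigma^2\le6\sigma$.

The density $K$ is even, and $\langle Kt^2\rangle\le\pi^2\lambda/4$. For any $g$ of degree at most $m$, Taylor's formula and Bernstein's inequality give

$$
\|g-K*g\|_\infty\le\frac{\pi^4m^2}{8M^2}\|g\|_\infty\le\frac12\|g\|_\infty .
$$

Hence $r=K*w$ for a real trigonometric polynomial $w$ with $\|w\|_\infty\le12\sigma$. The functions

$$
q_x=\frac{|f_x|^2+(12\sigma-w(x))\,K(t)}{1+12\sigma} \tag{10}
$$

are non-negative, have degree at most $N$, and satisfy $\langle q_x\rangle_x=1$. They are also trigonometric polynomials in $x$. Sufficiently many equally spaced values of $x$ therefore give a finite strategy with the same cost.

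By (4) and (9), this cost exceeds $\lambda$ by

$$
\frac{\kappa}{1+12\sigma}\Big[-\Phi_p(u)-2\lambda\langle\!\langle p|u|^2\rangle\!\rangle-\langle w\,(E*p)\rangle_x\Big],
$$

which proves (8). ∎

For later use, note that with $h=1+cu$,

$$
c\,f_x=\lambda S-\sqrt\kappa\,\big(h+e^{iMt}\bar h\big). \tag{11}
$$

We obtain suitable functions $u$ as follows. Call a smooth real function $v(\varphi,x)$ *admissible* if it vanishes near the diagonal $\varphi=x$ and $\langle v/c\rangle=0$ for every $x$. Let $L(\varphi,x)$ be analytic in $z$, with $\mathrm{Re}\,L=v/2$ and $L(x,x)=0$. By (6), on the diagonal $\partial_\varphi\mathrm{Im}\,L=-\langle v/c\rangle=0$. Thus $L$ vanishes there to second order, and

$$
u=\frac{e^L-1}{c}
$$

is smooth. Since $1/c=-z\zeta/(z-\zeta)^2$, it has only positive $\varphi$-frequencies. For this $u$,

$$
\Phi_p(u)=2\left\langle\!\!\left\langle p\,\frac{1-e^{v}}{c}\right\rangle\!\!\right\rangle . \tag{12}
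$$

By (11), the factor $e^v$ rescales the tails of the error distribution. Admissibility says that a tail may be suppressed where the prior is large, provided it is amplified elsewhere.

## 4. Estimation with a regular prior

Define

$$
\ell(p)=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{\big(p(\varphi)-p(x)\big)\big(\ln p(\varphi)-\ln p(x)\big)}{4\sin^2\frac{\varphi-x}{2}}\,\frac{d\varphi}{2\pi}\frac{dx}{2\pi}\ \in[0,\infty]. \tag{13}
$$

The numerator is read as zero when both values of $p$ vanish. This is the circular version of a fractional Fisher information used in the study of nonlocal diffusions [13]. For smooth positive $p$ it equals $\langle p\,|D|\ln p\rangle$, while the ordinary Fisher information is $\langle p\,|D|^2\ln p\rangle$.

We call a prior *regular* if

$$
p=p_0\prod_{i=1}^nc(\varphi-\varphi_i),\qquad p_0\in C^2,\quad p_0>0,\quad n\ge0 .
$$

This class contains every smooth density without zeros of infinite order, and in particular wrapped Gaussians of any width.

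**Theorem 1.** *For every prior density, $\liminf_N\ell_N(p)\ge\ell(p)$. For every regular prior,*

$$
\sqrt{R_N(p)}=\frac{\pi}{N+2+\ell(p)+o(1)} . \tag{14}
$$

*Proof of attainability.* For a fixed trigonometric polynomial $u$ we have $\sigma=O(N^{-3/2})$. By (4), $\|E*p\|_1\le\|E\|_1=O(N)$. Lemma 2 then gives $\liminf G_N\ge\Phi_p(u)$. By uniform approximation, $\liminf G_N$ is at least the right side of (12) for every admissible $v$.

Next we remove the constraint $\langle v/c\rangle=0$. Fix a smooth probability density $\psi$ supported in $[1,2]$, and put

$$
\psi_s(t)=\frac{2\pi}{s}\,c(t)\,\psi(t/s). \tag{15}
$$

Then $\psi_s=O(s)$, and $\psi_s/c$ is an approximate identity of mean one as $s\to0$. Let $v_0$ be any smooth real function vanishing near the diagonal, and let $g(x)=\langle v_0/c\rangle$. The function $v=v_0-g(x)\psi_s(t)$ is admissible, and for small $s$ its two terms have disjoint supports. Letting $s\to0$ in (12) gives

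$$
\liminf_N G_N(p)\ \ge\ 2\left\langle\!\!\left\langle\frac{p(\varphi)(1-e^{v_0})+p(x)\,v_0}{c}\right\rangle\!\!\right\rangle . \tag{16}
$$

By dominated convergence, (16) extends to bounded measurable $v_0$ that vanish near the diagonal.

For $|t|>1/k$, take $v_0$ to be $\ln(p(x)/p(\varphi))$ clipped to $[-k,k]$. Set $v_0=0$ for $|t|\le1/k$ and wherever both values of $p$ vanish. The numerator in (16) is concave in $v_0$ and is maximized at the unclipped value. It is therefore non-negative, and as $k\to\infty$ it increases to

$$
p(\varphi)-p(x)+p(x)\ln\frac{p(x)}{p(\varphi)} .
$$

Monotone convergence and symmetrization in $\varphi$ and $x$ give $\liminf G_N\ge\ell(p)$.

*Proof of the lower bound on the error.* Write $1/p_0=|Y|^2$, where $Y=\sum_{k\ge0}Y_kz^k$ is the exponential of an analytic function with real part $-\frac12\ln p_0$. Since $p_0\in C^2$, the function $Y$ has two square-integrable derivatives on the circle, so $\sum k^4|Y_k|^2<\infty$.

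Let $Y^{(N)}$ be its Taylor polynomial of degree $\lfloor N/2\rfloor$. By the Cauchy–Schwarz inequality, $\|Y-Y^{(N)}\|_\infty=O(N^{-3/2})$ and $\sum k|Y_k|<\infty$. For large $N$, the polynomial $Y^{(N)}$ has no zeros in the closed disc. With $W=|Y^{(N)}|^2$ we have, uniformly,

$$
p_0W=1+O(N^{-3/2}),\qquad -|D|\ln W\ \longrightarrow\ \gamma:=|D|\ln p_0=-2\,\mathrm{Re}\frac{zY'}{Y}. \tag{17}
$$

The function $\gamma$ is continuous.

Apply Lemma 1, with $N+n$ in place of $N$, to $q_j\prod_ic(\varphi-\varphi_i)$. By (17) we can take $\alpha=\pi/(M+n+\gamma(x_j)+o(1))$, uniformly in $j$. Since $\lambda N^{-3/2}=o(\kappa)$, we get

$$
\langle p\,q_j\,c(\varphi-x_j)\rangle\ \ge\ \Big(\lambda-\kappa\big[n+\gamma(x_j)+o(1)\big]\Big)\langle p\,q_j\rangle . \tag{18}
$$

It suffices to consider strategies of cost at most $\lambda$. Their error tends to zero in probability, so $\sum_j\gamma(x_j)\langle pq_j\rangle\to\langle p\gamma\rangle$. Summing (18) gives $\limsup G_N\le n+\langle p\gamma\rangle$.

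It remains to identify this number. Symmetrizing (13) and using (6) gives $\ell(p)=\langle(|D|p)\ln p\rangle$. Since $\ln c(t)=-\sum_{k\ne0}e^{ikt}/|k|$, each zero of $p$ contributes

$$
\langle(|D|p)\ln c(\varphi-\varphi_i)\rangle=1-p(\varphi_i)=1 .
$$

The factor $p_0$ contributes $\langle p\gamma\rangle$. Thus $\ell(p)=n+\langle p\gamma\rangle$. ∎

The constant is easy to evaluate in standard cases, with $I_0$ and $I_1$ denoting modified Bessel functions:

| Prior | $\ell(p)$ |
|---|---|
| $1+\epsilon\cos\varphi$ | $1-\sqrt{1-\epsilon^2}$ |
| proportional to $\cos^{2n}(\varphi/2)$ | $n$ |
| von Mises, proportional to $e^{\beta\cos\varphi}$ | $\beta I_1(\beta)/I_0(\beta)$ |
| wrapped Cauchy, $(1-r^2)/(1-2r\cos\varphi+r^2)$ | $2r^2/(1-r^2)$ |

The bandwidth argument of [7] bounds the value of a trigonometric-polynomial prior by its degree. The second row shows that this can be sharp, and the first row shows that in general it is not. The last two priors have infinite bandwidth.

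## 5. Estimation with a rectangular prior

For a prior with a jump, (13) diverges, and Theorem 1 gives $\ell_N\to\infty$. We now find the rate in the setting of (1).

**Theorem 2.** *Let $H$ be bounded, with largest and smallest spectral values that are eigenvalues differing by $\Lambda$. Let the prior be uniform on a real interval of width $\delta$. Let $\Delta^2\varphi$ be the least mean square error over adaptive strategies with $N$ uses of $e^{i\varphi H}$. As $y=N\Lambda\delta\to\infty$,*

$$
\Delta^2\varphi\ \ge\ \frac{\pi^2}{(N\Lambda)^2}\left[1-\Big(\frac6\pi+o(1)\Big)\frac{(\ln y)^2}{y}\right]. \tag{19}
$$

*If $\Lambda\delta\le\pi$, then (19) holds with equality. The $o(1)$ terms are bounded in terms of $y$ alone.*

The constant has a simple heuristic explanation. For an estimate at distance $d$ from an edge of the prior, the sine state puts probability of order $(Nd)^{-3}$ beyond that edge. This tail can be amplified by at most about $(Nd)^3$, which corresponds to $v_0\approx3\ln(Nd)$ in (16). The resulting gain is $3\ln(Nd)/(\pi d)$. Averaging over $d$, for both edges, gives $3\ln^2(N\delta)/(\pi\delta)$.

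The appendices prove the following precise statements. Let $p_\delta$ be the uniform density on the arc $[0,\delta]$.

* **(A)** $G_N(p_\pi)\le(3/\pi^2+o(1))\ln^2N$.
* **(B)** Uniformly for $\delta\in[\pi/2,\pi]$, there are strategies whose mean square error under $p_\delta$ is at most $\lambda-\kappa\,(3/(\pi\delta)-o(1))\ln^2N$.

*Proof of Theorem 2.* For the lower bound, shift and rescale the parameter so that the prior is uniform on $[0,\pi]$, and put $T=y/\pi$. The outcome probabilities extend to entire functions with $|q_j(\varphi)|\le e^{T|\mathrm{Im}\,\varphi|}$. By the Paley–Wiener–Schwartz theorem, their Fourier transforms are supported in $[-T,T]$.

Let $\chi$ be the indicator of $[-\pi/2,3\pi/2]$ convolved with the probability density proportional to $(\sin s/s)^{2n}$, where $n=\lceil5\ln T\rceil$. Then $\chi\ge0$, its Fourier transform is supported in $[-2n,2n]$, and $\sum_l\chi(\varphi+2\pi l)=1$. On $[0,\pi]$,

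$$
1-\chi\le C\sqrt n\,(2/\pi)^{2n}=O(T^{-4}).
$$

The periodizations $\sum_l(\chi q_j)(\varphi+2\pi l)$ are non-negative trigonometric polynomials of degree at most $T+2n$, and they sum to one. They thus define a strategy in (2). Since $c\le\min(t^2,4)$,

$$
(\pi/\delta)^2\,\Delta^2\varphi\ \ge\ R_{\lfloor T+2n\rfloor}(p_\pi)-O(T^{-4}).
$$

The added degree $2n$ changes the leading term by a relative amount $O(\ln T/T)$. Statement (A) now gives (19).

For attainability, let $k=\lfloor\pi/(\Lambda\delta)\rfloor$. On the span of two extreme eigenvectors, $k$ consecutive uses act as one phase gate with phase $k\Lambda\varphi$. This phase is uniform on an arc of length $\delta'=k\Lambda\delta\in[\pi/2,\pi]$. We have $N'=\lfloor N/k\rfloor$ such gates, and $N'\delta'=y+O(1)$. Apply (B) and divide the mean square error by $(k\Lambda)^2$. ∎

As in [7], the lower bound extends to any mixture of rectangular priors of width $\delta$, because revealing the component can only reduce the error.

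## 6. Parallel strategies

In the parallel scheme of [6], all $N$ gates act at once on an entangled input, and an arbitrary measurement follows. We also allow ancillas. Define $\ell_N^{\rm par}(p)$ by (5) with this restriction. The lower bounds on the error proved above apply to such strategies, but (14) is no longer attainable.

**Theorem 3.** *If $p\in C^2$ is positive and not constant, then $\limsup_N\ell_N^{\rm par}(p)<\ell(p)$.*

*Proof.* Multiply the amplitudes by $z$ and write $f_j=\sum_{k=1}^{M-1}f_{j,k}z^k$. In a parallel strategy, different powers of $z$ multiply orthogonal vectors. Hence

$$
\sum_jf_{j,k}\,\overline{f_{j,l}}=0\qquad(k\ne l). \tag{20}
$$

Suppose that along a subsequence such strategies have cost $\lambda-\kappa\,\ell(p)+o(\kappa)$.

Take $Y$, $W$ and $\gamma$ from (17), with $p_0=p$. Let $\alpha(x)$ give equality in (7), and put $\mu(x)=c(\alpha(x))=\lambda-\kappa\gamma(x)+o(\kappa)$. By Lemma 1, the form

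$$
\mathcal Q_x(f)=\langle|f|^2(c-\mu(x))/W\rangle
$$

is non-negative. The argument following (18), together with our supposition, gives $\sum_j\mathcal Q_{x_j}(f_j)=o(\kappa)$.

We first find a null vector of $\mathcal Q_x$. With $b_0$ as in the proof of Lemma 1, put

$$
e_x=-\frac{Y^{(N)}-\bar b_0\,z^M\,\overline{Y^{(N)}}}{c-\mu(x)} .
$$

The numerator vanishes at $x\pm\alpha$, so $e_x$ is a polynomial with frequencies in $[1,M-1]$. The function $(c-\mu)e_x/W$ has no frequencies in that range, so $e_x$ is a null vector.

Its coefficients can be read from the Taylor series

$$
-\frac1{c-\mu}=\sum_{k\ge1}\frac{\sin k\alpha}{\sin\alpha}\,(z/\zeta)^k .
$$

The $k$th coefficient of $e_x$ is bounded by $Ck$, so $\langle|e_x|^2/W\rangle\le C/\kappa$. For fixed $k$, it converges uniformly in $x$ to

$$
A_k(x)=\sum_{0\le i<k}(k-i)\,Y_i\,\zeta^{\,i-k}.
$$

Next we need a spectral gap. Fix a polynomial $P$ with $|P|^2\le1/W\le\frac32|P|^2$ for all large $N$. On polynomials of degree at most $N+\deg P$, the form $\langle|F|^2c\rangle$ has eigenvalues $c(k\pi/(M+\deg P))$, $k=1,2,\dots$. Apply the min–max principle with $F=Pf/z$. The second eigenvalue of the quotient $\langle|f|^2c/W\rangle/\langle|f|^2/W\rangle$ is then at least $\frac23c(2\pi/(M+\deg P))$, which exceeds $2\mu(x)$ for large $N$. Thus, if $g$ is orthogonal to $e_x$ with weight $1/W$,

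$$
\mathcal Q_x(g)\ \ge\ \tfrac12\langle|g|^2c/W\rangle\ \ge\ \mu(x)\langle|g|^2/W\rangle . \tag{21}
$$

Decompose $f_j=w_je_{x_j}+g_j$ orthogonally, and let $B=\sum_j|w_j|^2$. By (21), $\sum_j\langle|g_j|^2/W\rangle\to0$. Since $\sum_j\langle|f_j|^2/W\rangle\to1$, it follows that $B\ge\kappa/C$.

For a polynomial $g$ with coefficients $\hat g_k$ and $\hat g_0=0$, we have

$$
\langle|g|^2c\rangle=\sum_k|\zeta^k\hat g_k-\zeta^{k-1}\hat g_{k-1}|^2,
$$

so $|\hat g_k|^2\le k\langle|g|^2c\rangle$. By (21), $\sum_j|g_{j,k}|^2=o(\kappa)=o(B)$ for each fixed $k$.

Pass to a subsequence on which the probability measures $B^{-1}\sum_j|w_j|^2\delta_{x_j}$ converge weakly to $\varrho$. Dividing (20) by $B$ gives $\int A_k\bar A_l\,d\varrho=0$ for all $k\ne l$.

Finally let $k\to\infty$. Since $\sum i|Y_i|<\infty$, we have $A_k=\zeta^{-k}[kY(\zeta)-\zeta Y'(\zeta)+o(1)]$ uniformly. For each fixed $r\ge1$,

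$$
0=\int A_k\bar A_{k+r}\,d\varrho=\int\zeta^r\big[k^2+k(r+\gamma)\big]\frac{d\varrho}{p}+o(k).
$$

The terms of order $k^2$ show that $d\varrho/p$ is a positive multiple of the uniform measure. The terms of order $k$ then show that all Fourier coefficients of $\gamma=|D|\ln p$ with non-zero index vanish. So $p$ is constant, a contradiction. ∎

## 7. Conclusions

The limit $\pi/N$ does not depend on the prior, but its first correction does. A regular prior is worth $\ell(p)$ additional uses of the gate. A rectangular phase prior of width $\delta\le\pi$ is worth asymptotically $3\ln^2(N\delta)/(\pi\delta)$ uses, which fixes both the order and the constant of the correction in (1). For smooth positive priors other than the flat one, the full value cannot be extracted in parallel.

These results are asymptotic and do not give the exact cost at a fixed $N$. The second-order constant for parallel strategies remains open, as does the validity of (14) for irregular priors with finite $\ell(p)$.

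## Appendix A. Lower bound for the rectangular prior

We prove (A). Let $I=[0,\pi]$. We may assume that all estimates lie in $I$, because reflecting an estimate into $I$ does not increase its cost. Let $d(x)=\min(x,\pi-x)$, and define the gain of an outcome by $g_j=\langle1_I\,q_j(\lambda-c)\rangle$. Since $p_\pi=2\cdot1_I$, we must show that

$$
\sum_jg_j\le\kappa\Big(\frac{3}{2\pi^2}+o(1)\Big)\ln^2N. \tag{A1}
$$

We have $\lambda>c$ only for $|t|<a$. Since $\sum q_j=1$, the outcomes with $Nd(x_j)<\ln N$ contribute at most $C\lambda\ln N/N=O(\kappa\ln N)$ in total.

Fix any other outcome with $g>0$, and drop its index. By symmetry assume $x=d\le\pi/2$. Put

$$
\nu=Nd\ge\ln N,\qquad r=\sqrt\nu/N,\qquad Z=\{|t|\le r\}\subset I .
$$

All estimates below are uniform over these outcomes. Since $g>0$, we have $\langle1_Iqc\rangle<\lambda\langle1_Iq\rangle$. Outside $Z$ we have $c\ge\nu\lambda/C$. Therefore

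$$
\langle1_Iq\rangle=(1+o(1))\langle1_Zq\rangle . \tag{A2}
$$

We now choose the weight for Lemma 1. Let $J$ be the tenth power of the Fejér kernel of degree $\lfloor N/10\rfloor$, normalized to mean one. It satisfies

$$
|J^{(k)}(t)|\le CN^{k+1}(1+N|t|)^{-20}\qquad(|t|\le\pi,\ k=0,1,2).
$$

Let $V(t)=(N|t|)^3$ on $F=(-\pi,-d+r]\cup[1,\pi]$, and $V=0$ elsewhere. Set $W=1+J*V$. It has degree at most $N$ and satisfies

$$
\begin{aligned}
&1\le W\le C(1+N|t|)^3&&\text{everywhere},\\
&W\ge(N|t|)^3/C&&\text{for }\varphi\notin I,\\
&|(W-1)^{(k)}|\le CN^k\nu^{-6}&&\text{for }-d+2r\le t\le\tfrac12,\ \ k=0,1,2.
\end{aligned}\tag{A3}
$$

The first bound follows from the decay of $J$. For the second, every point $t'$ within distance $r$ of $t$ lies in $F$ and has $|t'|\ge|t|/2$. These points carry at least half the mass of $J(t-t')$.

For the third, the circular distance $\tau$ from $t$ to any $t'\in F$ satisfies $\tau\ge r$ and $|t'|\le d+2\pi\tau$. The convolution is thus bounded by

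$$
CN^k\int_{\sqrt\nu}^\infty(\nu+s)^3s^{-20}\,ds\le CN^k\nu^{-6}.
$$

For $|t_0|\le a$, formula (6) reads

$$
-|D|\ln W(t_0)=\frac1\pi\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\frac{\ln W(t)-\ln W(t_0)}{c(t-t_0)}\,dt .
$$

By the derivative bounds in (A3), the range $|t-t_0|\le a$ contributes $O(N\nu^{-6})$. Outside this range we drop the non-positive term $-\ln W(t_0)$. The rest of $[-d+2r,\frac12]$ then contributes $O(N\nu^{-6})$, and $[\frac12,\pi]$ contributes $O(\ln N)$. The remaining range contributes at most

$$
\frac1\pi\int_{d-2r}^{\pi}\big(3\ln(Ns)+C\big)\Big(\frac1{(s-a)^2}+C\Big)ds .
$$

Since $r/d\to0$, $a/d\to0$ and $N\nu^{-6}=\nu^{-5}/d$, we obtain on $[-a,a]$

$$
-|D|\ln W\le\Gamma:=\Big(\frac3\pi+o(1)\Big)\frac{\ln\nu}{d}+C\ln N .
$$

Lemma 1 therefore applies with $\alpha=\pi/(M+\Gamma)\le a$. For this angle, $\lambda-c(\alpha)\le a^2-\alpha^2\le(1+o(1))\kappa\Gamma$. The lemma and (A3) give

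$$
\begin{aligned}
\langle1_Iq\,(c(\alpha)-c)\rangle&\le\big\langle q\,(c(\alpha)-c)(1_I-1/W)\big\rangle\\
&\le C\lambda\nu^{-6}\langle1_Zq\rangle+\langle1_{I^c}\,q\,c/W\rangle .
\end{aligned}
$$

Here $\lambda\nu^{-6}=o(\kappa\Gamma)$. Outside $I$ we have $c/W\le C\kappa/|t|$ and $|t|\ge\mathrm{dist}(\varphi,I)+1/N$. On $Z$ we have $d(\varphi)=(1+o(1))d$. Combining these facts with (A2), and writing $\ln_+=\max(\ln,0)$,

$$
\frac g\kappa\le\left\langle1_I\,q\left[\Big(\frac3\pi+o(1)\Big)\frac{\ln_+(Nd(\varphi))}{d(\varphi)}+C\ln N\right]\right\rangle+C\left\langle\frac{1_{I^c}\,q}{\mathrm{dist}(\varphi,I)+1/N}\right\rangle .
$$

The functions multiplying $q$ no longer depend on the outcome, so we can sum using $\sum_jq_j\le1$. The main term is

$$
\Big(\frac3\pi+o(1)\Big)\frac{2}{2\pi}\int_{1/N}^{\pi/2}\frac{\ln(Ns)}{s}\,ds=\Big(\frac3{2\pi^2}+o(1)\Big)\ln^2N .
$$

The other terms are $O(\ln N)$. This proves (A1).

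## Appendix B. Optimal strategy for the rectangular prior

We prove (B). Let $I=[0,\delta]$ and $p=p_\delta=(2\pi/\delta)1_I$. Fix functions $\beta\in C_c^\infty(0,1)$ and $\xi\in C_c^\infty(0,\infty)$ with $0\le\beta(\tau)<3\tau$ and $0\le\xi\le1$. Put $\Xi=\int\xi(s)(1+s)^{-2}ds$. By compactness there is $\eta>0$ such that, on the support of $\beta$, we have $\eta\le\tau\le1-\eta$ and $\beta(\tau)\le3\tau-\eta$.

Near the left edge define

$$
B(x)=\beta\!\left(\frac{\ln(Nx)}{\ln N}\right)\ln N,\qquad v_0(\varphi,x)=B(x)\,\xi(-\varphi/x).
$$

On the support of $B$,

$$
N^{\eta-1}\le x\le N^{-\eta},\qquad e^{B(x)}\le N^{-\eta}(Nx)^3 . \tag{B1}
$$

For large $N$ the function $v_0$ vanishes when $\varphi\in I$, and

$$
g(x):=\langle v_0/c\rangle=(1+o(1))\frac{\Xi\,B(x)}{2\pi x}.
$$

Let $v=v_0-g(x)\psi_s(t)$, with $\psi_s$ from (15) and $s=x/\ln^2N$. Add its mirror image at the right edge. The resulting function $v$ is admissible. The subtracted term is supported in $\varphi\in I$ and is $O(1/\ln N)$. Hence (12) gives

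$$
\Phi_p(u)=(1+o(1))\frac4\delta\int g(x)\,dx=\left(\frac{2\,\Xi}{\pi\delta}\int_0^1\beta+o(1)\right)\ln^2N . \tag{B2}
$$

We must check the hypotheses of Lemma 2. It suffices to consider the left edge. Each derivative of $v$ of fixed order $k$ is bounded by $N^{o(1)}x^{-k}$, uniformly in $\varphi$.

Splitting the conjugate-function integral at distance $1/N$ gives, for any smooth $f$,

$$
\|\tilde f\|_\infty\le C\big(\|f\|_\infty\ln N+\|f'\|_\infty/N\big).
$$

Conjugation commutes with derivatives and $x\ge1/N$, so the derivatives of $L$ obey the same bounds as those of $v$. Also $|e^L|\le e^{B/2}$.

By Taylor's formula, derivatives of $u=(e^L-1)/c$ of order $k$ are controlled by derivatives of $e^L-1$ of order at most $k+2$. Using (B1),

$$
|\partial^ku|\le N^{o(1)}e^{B(x)/2}x^{-k-2}\le N^{(3-\eta)/2+o(1)}\,x^{-k-1/2}. \tag{B3}
$$

Moreover, $u=0$ unless $x$ lies in the support of $B$ or of its mirror image.

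For $k=0$, (B3) gives $\sigma^2\le N^{-\eta+o(1)}$. For general $k$ it gives $|\partial^ku|\le N^{2+k(1-\eta)+o(1)}$. Truncating the double Fourier series at $m=\lfloor M/5\rfloor$ therefore changes $u$ uniformly by at most $N^{4-k\eta+o(1)}$, for every fixed $k\ge3$. This is smaller than any power of $N$, so it affects neither (B2) nor the bound on $\sigma$.

Since $\langle E\rangle=0$ and $\|p(\cdot+t)-p\|_1\le C|t|$, (4) gives $\|E*p\|_1=O(\ln N)$. By Lemma 2, the strategy (10) has cost at most $\lambda-\kappa\,[\Phi_p(u)-o(\ln^2N)]$.

It remains to pass to the quadratic cost. For $\varphi\in I$ we have $v\le0$, so $|h|\le1+o(1)$. Equations (3) and (11) then give $c^2q_x=O(\kappa)$ on $I$. Report the estimate as a real number in $[\delta/2-\pi,\delta/2+\pi]$. Then $|t|\le3\pi/2$ and $t^2\le c+Cc^2$, so the mean square error exceeds the periodic cost by $O(\kappa)$.

Finally, $\Xi$ can be chosen arbitrarily close to $1$, and $\int\beta$ arbitrarily close to $3/2$. The coefficient in (B2) then approaches $3/(\pi\delta)$. All estimates are uniform for $\delta\in[\pi/2,\pi]$, which proves (B).

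## Appendix C. Regular priors with the quadratic cost

Take the cost $t^2$, with $t$ reduced to $[-\pi,\pi]$, and put $\omega=t^2/c$. Theorem 1 then holds with $N+2$ replaced by

$$
N+2-2\langle(\ln\omega)/c\rangle .
$$

The change does not depend on the prior. For the flat prior it is the correction found by Widom [12].

For attainability, use (10) with a fixed trigonometric polynomial $u$. We have $t^2-c=c^2\,(\omega-1)/c$, and $(\omega-1)/c$ is bounded. In (11), $\|\lambda S\|_2=o(\sqrt\kappa)$. By the Riemann–Lebesgue lemma, the additional cost is

$$
2\kappa\,\langle\!\langle p\,(\omega-1)|h|^2/c\rangle\!\rangle+o(\kappa).
$$

Thus $e^v$ in (12) becomes $\omega e^v$, and likewise for $e^{v_0}$ in (16). Subtracting $\ln\omega$ from the earlier choice of $v_0$ on $|t|>1/k$ gives the gain $\ell(p)-2\langle(\ln\omega)/c\rangle$.

For the lower bound, choose a smooth periodic $\omega_1$ with $1\le\omega_1\le\omega$ that equals $\omega$ except near $t=\pi$. Repeat the proof of (18) with $p_0(\varphi)\,\omega_1(\varphi-x_j)$ in place of $p_0$. These weights are bounded in $C^2$ and bounded below, so all estimates are uniform in $j$.

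The number $\gamma(x_j)$ acquires the extra term $(|D|\ln\omega_1)(0)=-2\langle(\ln\omega_1)/c\rangle$. For strategies of cost $O(N^{-2})$,

$$
\sum_j\langle p\,q_j(\omega_1-1)\rangle=O(N^{-2}),
$$

which changes the bound by $o(\kappa)$. Letting $\omega_1\to\omega$ completes the proof.
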